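\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\upto}{\upharpoonright}
\newcommand{\E}{\exists}
\newcommand{\A}{\forall}
\newcommand{\I}{\exists^\infty}
\newcommand{\C}{\forall^\infty}
\newcommand{\comp}[1]{\langle #1\rangle}
\newcommand{\lem}{\leq_{\sf m}}
\newcommand{\led}{\leq_{\sf dm}}
\newcommand{\lep}{\leq_{+}}
\newcommand{\eqm}{\equiv_{\sf m}}
\newcommand{\eqd}{\equiv_{\sf dm}}
\newcommand{\dd}{{\sf d}}
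\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Cov}{\operatorname{Cov}}

\title[A Classification of All Quantifier-Patterns]{The Arithmetical Hierarchy under Realizability:\\ A Classification of All Quantifier-Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantifier-pattern is a finite word in $\E,\A,\I,\C$.
Kihara classified these patterns under realizability-theoretic many-one reducibility up to the third level of the arithmetical hierarchy.
In this article, we classify them at every level.
We give an explicit decision procedure for reducibility, and show that di-reducibility holds exactly when reducibility holds for both the patterns and their duals.
We also obtain unique normal forms and the number of degrees at each level.
In particular, there are $13$ many-one degrees of $\Sigma_4$-patterns, $6$ many-one degrees of $\Pi_4$-patterns, and $17$ di-many-one degrees of $\Sigma_4$-patterns.
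This answers both of Kihara's questions.
\end{abstract}

\maketitle

\section{Introduction}

For classical many-one reducibility, all that matters about a prefix of number quantifiers is its place in the arithmetical hierarchy.
Much more becomes visible if a reduction must also translate the witnesses for the truth of a formula.

\begin{definition}[see Section \ref{sec:real} for details]
A formula $\varphi$ is {\em many-one reducible} to $\psi$, written $\varphi\lem\psi$, if for some computable $\eta$ the equivalence $\varphi(x)\leftrightarrow\psi(\eta(x))$ holds and witnesses can be computably translated in both directions.
It is {\em di-reducible} to $\psi$, written $\varphi\led\psi$, if one $\eta$ does this both for the formulas and for their duals.
\end{definition}

The first notion is the computable form of Levin reducibility \cite{Lev}, with witnesses understood as in Kleene's realizability \cite{Kle}.
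Its intuitionistic counterpart was studied by Veldman \cite{Vel}.
Kihara \cite{K1,K2} showed that it separates many natural problems of the same classical complexity, and that the degree of such a problem is often determined by a {\em quantifier-pattern}: a word in $\E$, $\A$, $\I$ (``for infinitely many'') and $\C$ (``for almost all'').
He found three many-one degrees of $\Sigma_2$-patterns, three of $\Sigma_3$-patterns and five of $\Pi_3$-patterns, as well as seven di-many-one degrees of $\Pi_3$-patterns \cite[Section 4]{K2}.
He then posed two problems \cite[Questions 1 and 2]{K2}, which were listed as open again in August 2026 \cite[Problems 3.1 and 3.2]{Open}.
\begin{itemize}
\item Count the degrees of patterns at the fourth level, and at higher levels.
\item Find an algorithm deciding whether one pattern is many-one reducible to another.
\end{itemize}

We solve both problems, and we determine the di-reducibility order as well.
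Call a pattern {\em reduced} if it has none of the factors (blocks of consecutive letters)
\[\E\E,\quad\A\A,\quad\E\C,\quad\A\I.\]
Call it {\em normal} if, moreover, it has no factor $\I\E\A$ and does not end with $\I$, $\I\E$ or $\I\C$.

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be quantifier-patterns, with duals $P^\dd$ and $Q^\dd$.
\begin{enumerate}
\item The relation $P\lem Q$ is decidable. It is decided by a finite automaton, given explicitly in terms of $P$, which reads $Q$ from left to right.
\item $P\led Q$ holds if and only if $P\lem Q$ and $P^\dd\lem Q^\dd$.
\item Every pattern is $\eqm$-equivalent to exactly one normal pattern, and $\eqd$-equivalent to exactly one reduced pattern.
\item Let $s_n$ and $p_n$ count the $\eqm$-classes of $\Sigma_n$- and $\Pi_n$-patterns, and let $d_n$ count the $\eqd$-classes of $\Sigma_n$-patterns (equivalently, of $\Pi_n$-patterns). Then
\begin{align*}
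s_n&=s_{n-2}+2p_{n-1}&&(n\geq 2),\\
p_n&=p_{n-2}+2s_{n-1}-s_{n-3}&&(n\geq 4),\\
d_n&=d_{n-2}+2d_{n-1}&&(n\geq 2),
\end{align*}
where $s_0=s_1=p_1=p_2=d_0=d_1=1$ and $p_3=5$.
\end{enumerate}
\end{theorem}

The first values are as follows.\footnote{The introduction of \cite{K2} lists one class of $\Pi_2$-patterns for both reducibilities. For di-reducibility there are three, dual to the three $\Sigma_2$ classes.}
\[
\begin{array}{c|cccccccc}
n&1&2&3&4&5&6&7&8\\\hline
s_n&1&3&3&13&15&69&81&375\\
p_n&1&1&5&6&28&33&153&180\\
d_n&1&3&7&17&41&99&239&577
\end{array}
\]

Let us describe the proof.
The main task is to show that the reductions found by the automaton are the only ones.
Given a reduction, we start from the instance in which everything is true, and record which parts of that instance each part of a target witness depends on.
This produces a combinatorial object from which quantifiers can be removed one at a time.
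Two phenomena at the inner end of a pattern, both first seen at level four, need separate arguments:
$\A\C\E$ is reducible to $\I\A\E$, while $\I\C\E$ is not.

Several ingredients come from earlier work.
Separation by a late change of the instance is the basic technique of \cite{Vel,K1,K2}.
The simulation of $\A$ by $\I$ through finite conjunctions, and most of the elementary reductions below, are from \cite{K2}.
Lemma \ref{lem:escape} develops the arguments with ``unbounded'' and ``unconcentrated'' values in \cite[Section 4.2]{K2}.

Finally, instances are computable in \cite{K2} and arbitrary in \cite{Open}.
Theorem \ref{thm:main} holds in both settings, and also for the continuous (Wadge) version of the reducibilities.

\section{Basic definitions}

\subsection{Quantifier}
The letters $P,Q,R,S,L$ denote patterns, $Y$ denotes a single quantifier, and $\ep$ is the empty pattern.
The dual $Q^\dd$ is obtained by exchanging $\E$ with $\A$, and $\I$ with $\C$.
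To find the {\em class} $\cl(Q)$, replace $\I$ by $\A\E$ and $\C$ by $\E\A$, merge equal neighbours, and read off $\Sigma_n$ or $\Pi_n$.
We put $\cl(\ep)=\Sigma_0=\Pi_0$, and compare classes by inclusion.

The rewriting rules
\[\E\E\to\E,\qquad\A\A\to\A,\qquad\E\C\to\E\A,\qquad\A\I\to\A\E\]
are terminating and confluent.
We write $[P]$ for the reduced pattern obtained from $P$; note that $[P^\dd]=[P]^\dd$.
A reduced pattern is {\em proper} if it does not end with $\I$, $\I\E$ or $\I\C$.

\subsection{Realizability}\label{sec:real}
For $Q=Y_0\dots Y_{n-1}$ and $x\colon\om^n\to\om$, put
\[\comp{Q}(x)\equiv Y_0a_0\dots Y_{n-1}a_{n-1}.\ x(a_0,\dots,a_{n-1})=0.\]
This is the standard dicomplete $Q$-formula of \cite{K2}, and we usually write $Q$ for $\comp{Q}$.
Its dual is $\comp{Q^\dd}$ with zero and nonzero exchanged.
For a formula $\varphi$, we write $Y\varphi$ for $Ya.\,\varphi(x_a)$, and call $x_a$ the $a$th {\em row} of the instance $x$.

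Elements of $\om^{\leq n}$ are {\em nodes}, and those of length $n$ are {\em leaves}.
A node of length $i$ has {\em type} $Y_i\dots Y_{n-1}$, and is a {\em $Y_i$-node} if $i<n$.
A {\em $Q$-tree} is a nonempty set $w$ of nodes, closed under initial segments, such that for each non-leaf $\mu\in w$ the set $\{a:\mu a\in w\}$ is
\begin{center}
a singleton, \quad $\om$, \quad infinite, \quad of the form $[t,\infty)$,
\end{center}
according as $\mu$ is an $\E$-, $\A$-, $\I$- or $\C$-node.
In the last case $t$ is the {\em threshold}.
A {\em witness} for $\comp{Q}(x)$ is (the characteristic function of) a $Q$-tree on whose leaves $x$ vanishes.
Such trees and Kleene's realizers are computably convertible into each other.
As in \cite{K2}, we may omit witnesses for inner $\Pi_2$ subformulas, since they can be found by search.

Let $W(Q)$ be the space of $Q$-trees.
A {\em stem} of $w$ is a finite subtree $\sigma\subseteq w$, possibly empty, in which the children of each non-leaf node form a nonempty initial segment of its children in $w$.
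The sets $[\sigma]$ of trees with stem $\sigma$ form a basis of $W(Q)$.
Within $[\sigma]$, the subtree at a node outside $\sigma$ may be changed freely, and any child of an $\E$- or $\I$-node that lies outside $\sigma$ may be omitted.
The {\em leftmost} tree uses the child $0$ at each $\E$-node and all children elsewhere.

\begin{definition}[\cite{K1,K2}]
We write $\varphi\lem\psi$ if there are computable $\eta,r_-,r_+$ such that $r_-(\cdot,x)$ sends witnesses for $\varphi(x)$ to witnesses for $\psi(\eta(x))$, and $r_+(\cdot,x)$ sends witnesses for $\psi(\eta(x))$ to witnesses for $\varphi(x)$.
We write $\varphi\led\psi$ if $\varphi\lem\psi$ and $\varphi^\dd\lem\psi^\dd$ via the same $\eta$.
\end{definition}

Every reduction we construct is computable and works on all instances.
In the separation proofs we only assume that $\eta,r_-,r_+$ are partial computable functionals that work on computable instances (and arbitrary witnesses).
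These proofs relativize, so they also exclude continuous reductions.

\begin{fact}[Kreisel--Shoenfield--Wang \cite{KSW}]\label{fact:ksw}
Every $\Pi_{n+2}$ predicate is equivalent to $\I$ applied to a $\Pi_n$ predicate, uniformly in function parameters.
\end{fact}

By induction, $\comp{Q}$ is therefore complete for $\cl(Q)$ in the classical sense.
By the hierarchy theorem, $P\lem Q$ implies $\cl(P)\subseteq\cl(Q)$.

\subsection{Finite conjunction}
Let $\varphi^*(k,x)$ be $\bigwedge_{i\leq k}\varphi(x_i)$, where $k$ is part of the instance.
A witness for its dual consists of some $i\leq k$ and a witness for $\varphi^\dd(x_i)$.
We write $\varphi\lep\psi$ if $\varphi\lem\psi$ via an $\eta$ for which, in addition, witnesses for $\varphi^\dd(x)$ can be computably sent to witnesses for $\psi^\dd(\eta(x))$.
Each of $\lem,\lep,\led$ is transitive, and is preserved by $\varphi\mapsto Y\varphi$ and $\varphi\mapsto\varphi^*$, as one sees by reducing row by row.

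\begin{lemma}\label{lem:elem}
The following hold for every $\varphi$.
\begin{enumerate}
\item $\varphi\led Y\varphi$, $\E\E\varphi\eqd\E\varphi$ and $\A\A\varphi\eqd\A\varphi$.
\item $\E\varphi\led\I\varphi\led\A\E\varphi$ and $\A\varphi\led\C\varphi\led\E\A\varphi$.
\item $\varphi\lep\varphi^*\lep\A\varphi\lep\I(\varphi^*)$.
\item $(\E\varphi)^*\lep\E(\varphi^*)$, $(\A\varphi)^*\lep\A\varphi$, $(\C\varphi)^*\lep\C\varphi$ and $\ep^*\lep\ep$.
\end{enumerate}
In particular, $P\eqd[P]$.
\end{lemma}

\begin{proof}
For (1), use copies of one row, and pairing.
In (2), the first reduction of each chain repeats every row infinitely often, and the second puts $y_{a,b}=x_{a+b}$.
In (3), the first two reductions are immediate, and for the last we let the $k$th row be $\bigwedge_{i\leq k}\varphi(x_i)$.
In (4), index the rows by tuples in the first reduction, and interleave the rows of the conjuncts in the next two; the last is trivial.
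Finally, (1) and (2) give $\E\C\varphi\eqd\E\A\varphi$ and $\A\I\varphi\eqd\A\E\varphi$.
\end{proof}

\section{The structure of quantifier-patterns}

\subsection{The decision procedure}
A {\em state} is a reduced pattern $S$, or an expression $S^*$ with $S$ reduced.
If $S$ is empty or begins with $\A$ or $\C$, we identify $S^*$ with $S$; Lemma \ref{lem:elem} (4) justifies this.
Define $\delta_0(u,Y)$ by $\delta_0(\ep,Y)=\ep$ and the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
u\ \backslash\ Y&\E&\A&\I&\C\\\hline
\E S&S&\E S&S&\E S\\
\A S&\A S&S&S^*&S\\
\I S&\I S&[\E S]&S&[\E S]\\
\C S&[\A S]&\C S&[\A S]&S\\
(\E S)^*&S^*&\E S&S^*&\E S\\
(\I S)^*&(\I S)^*&[\E S]&[\E S]^*&[\E S]
\end{array}
\]
Let $\delta$ agree with $\delta_0$ except in four places:
\[
\delta(\E,\C)=\ep,\quad\delta(\A\E,\I)=\ep,\quad\delta(\A\C,\I)=\A,\quad\delta(\A\C\E,\I)=\A\E.
\]
The {\em run} of $u$ on $Q$ is the sequence of states obtained by reading the letters of $Q$ from left to right.
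We say that $u$ is {\em accepted} on $Q$ if its $\delta$-run ends in $\ep$.
No transition lengthens the underlying pattern, so only finitely many states are reachable from $u$.

\begin{theorem}\label{thm:decide}
If $P$ is proper, then $P\lem Q$ if and only if $P$ is accepted on $Q$.
\end{theorem}

Observation \ref{obs:normal} below turns any pattern into an equivalent proper one, so this gives Theorem \ref{thm:main} (1).
We prove the ``if'' part now, and the ``only if'' part in Section \ref{sec:sep}.

\subsection{Reduction}
The next lemma is essentially contained in \cite{K2}.

\begin{lemma}\label{lem:bottom}
\begin{enumerate}
\item $\E\led\C$ and $\A\led\I$.
\item $\I\eqm\I\E\eqm\A\E$.
\item $\A\C\lem\I\C\eqm\I\A$.
\item $\I\E\A\varphi\eqm\A\E\A\varphi$ for every $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $y(s)=\min_{t\leq s}x(t)$, and dualize.
The formulas in (2) are $\Pi_2$-complete and their witnesses are found by search.
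For $\I\C\lem\I\A$, let the row $(n,t)$ say that $t$ is the least threshold of $x_n$.
This is a $\Pi_1$ condition, and the least threshold is computable from any threshold.
The other assertions follow from Lemma \ref{lem:elem}; for instance, $\A\E\A\varphi\lem\I((\E\A\varphi)^*)\lem\I\E\A\varphi$.
\end{proof}

\begin{obs}\label{obs:normal}
From any pattern one can compute an $\eqm$-equivalent normal pattern.
\end{obs}

\begin{proof}
Apply the four rewriting rules, replace $\I\E\A$ by $\A\E\A$, replace a final $\I$ or $\I\E$ by $\A\E$, and replace a final $\I\C$ by $\I\A$.
Each step lowers the number of letters $\I,\C$, or keeps that number and lowers the length.
\end{proof}

Consider an instance $x(n,p,s)$ of $\A\C\E$ or $\I\C\E$.
We say that the {\em cell} $(n,p)$ {\em appears by stage $s$} if $x(n,p,s')=0$ for some $s'\leq s$.
Thus $t$ is a threshold for row $n$ if every cell $(n,p)$ with $p\geq t$ appears.
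Here the least threshold cannot be computed from a given one.
We get around this by letting the stage at which a threshold turns out not to be least serve as a threshold for other rows.

\begin{prop}\label{prop:ACE}
$\A\C\E\lem\I\A\E$.
\end{prop}

\begin{proof}
Fix a bijective coding $\tau\mapsto\#\tau$ of $\om^{<\om}$.
Say that $\tau$ is {\em improved at $s$} if $s$ is the least stage by which a cell $(i,\tau(i)-1)$ with $i<|\tau|$ and $\tau(i)>0$ appears.
Call $\tau$ {\em good} if
\begin{itemize}
\item $\tau(i)$ is a threshold for row $i$, for every $i<|\tau|$; and
\item if $\tau$ is improved at $s$, then $s$ is a threshold for every row $i\leq\#\tau$.
\end{itemize}
Goodness is $\Pi_2$, so ``infinitely many $\tau$ are good'' is an instance of $\I\A\E$.

Let $g$ give a threshold for each row, and let $m$ be given.
Start with $\tau=g\upto m$.
If $\tau$ is improved at a stage $\leq\max_{i\leq\#\tau}g(i)$, lower a responsible entry by one and repeat.
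The entries remain thresholds, and the process stops.
The final $\tau$ is good, because any stage at which it is improved exceeds $g(i)$ for all $i\leq\#\tau$.
Thus we compute good sequences of all lengths.

Conversely, suppose we are given infinitely many good sequences, and a row $n$.
Search among them for a $\tau$ with $|\tau|>n$, or for an improved $\tau$ with $\#\tau\geq n$.
Either provides a threshold for row $n$.
A good sequence that is never improved consists of least thresholds, so there is at most one of each length.
Hence the search terminates.
\end{proof}

\begin{prop}\label{prop:upper}
For every state $u$, we have $u\lep Y\delta_0(u,Y)$ and $u\lem Y\delta(u,Y)$.
Hence $u\lem Q$ whenever $u$ is accepted on $Q$.
\end{prop}

\begin{proof}
The entries of the table follow from Lemma \ref{lem:elem}.
For example,
\[(\I S)^*\lep\A\I S\eqd\A\E S\lep\I([\E S]^*).\]
The four exceptions follow from Lemma \ref{lem:bottom} and Proposition \ref{prop:ACE}.
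The last assertion follows by induction on $Q$.
\end{proof}

We call the following eight patterns {\em basic}:
\[\ep,\quad\E,\quad\A,\quad\C,\quad\A\E,\quad\C\E,\quad\A\C,\quad\A\C\E.\]
Their classes are $\Sigma_0,\Sigma_1,\Pi_1,\Sigma_2,\Pi_2,\Sigma_3,\Pi_3,\Pi_4$, respectively.

\begin{lemma}\label{lem:basic}
A basic pattern $L$ is accepted on $Q$ if and only if $\cl(L)\subseteq\cl(Q)$.
\end{lemma}

\begin{proof}
By inspection, $\delta$ sends basic patterns to basic patterns and acts on their classes as follows, with $\Sigma_0$ fixed.
Reading $\E$ sends $\Sigma_n$ to $\Pi_{n-1}$ and fixes $\Pi_n$.
Reading $\A$ sends $\Pi_n$ to $\Sigma_{n-1}$ and fixes $\Sigma_n$.
The letter $\I$ acts as $\A\E$, and $\C$ acts as $\E\A$.
This process reaches $\Sigma_0$ exactly when $\cl(L)\subseteq\cl(Q)$.
\end{proof}

\section{Separation}\label{sec:sep}

\subsection{Labelled spaces}\label{sec:labelled}
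In this subsection and the next, fix a reduced pattern $P$.
Nodes and their types refer to $P$.
Let $\Lambda$ be the set of leaves, and $\Lambda_\mu$ the set of leaves extending $\mu$.

A {\em labelled space} is a nonempty topological space $V$ with a map $d\colon V\to\mathcal P(\Lambda)$ such that $\{v:\ell\in d(v)\}$ is open for each $\ell$.
One should think of $v$ as a witness for the target of a reduction, and of $d(v)$ as the set of leaves on which $v$ depends.
Products are labelled by taking unions.
Two labelled spaces are {\em equivalent} if there are continuous maps $f$ in both directions satisfying $d(f(v))\subseteq d(v)$.

We define {\em $Q$-spaces} and their {\em boxes} by induction.
An $\ep$-space is a single labelled point, and is its own box.
A $YQ$-space is built from $Q$-spaces $(V_j)_{j\in J}$, its {\em rows}; here $J\neq\emptyset$, and $J=\om$ unless $Y=\E$.
A point is a family $(v_j)_{j\in F}$ with $v_j\in V_j$, where $F\subseteq J$ is a possible set of children of a $Y$-node.
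Its label is $\bigcup_{j\in F}d(v_j)$.
A box is specified by a nonempty finite initial segment $K$ of $F$ and conditions $v_j\in B_j$ for $j\in K$, where $B_j$ is $V_j$ or a box of $V_j$.
The boxes generate the topology.

\begin{obs}\label{obs:box}
Every box of a $Q$-space is equivalent to a finite product of $Q$-spaces.
\end{obs}

\begin{proof}
A $Q$-space is equivalent to the $YQ$-space whose rows are copies of it.
An $\A Q$-space is equivalent to the $\C Q$-space in which each of its rows is repeated infinitely often.
Now a box of a $YQ$-space is the product of $\prod_{j\in K}B_j$ and, if $Y\neq\E$, a tail.
The tail is an $\A Q$-space if $Y\in\{\A,\C\}$, and an $\I Q$-space if $Y=\I$.
The assertion follows by induction.
\end{proof}

\begin{definition}
For a labelled space $V$, define open sets $\Cov_V(\mu)$ by induction from the leaves.
\begin{itemize}
\item If $\mu$ is a leaf, then $\Cov_V(\mu)=\{v:\mu\in d(v)\}$.
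\item If $\mu$ is an $\E$-node, then $\Cov_V(\mu)=\bigcup_n\Cov_V(\mu n)$.
\item If $\mu$ is an $\I$-node, then $\Cov_V(\mu)$ is the interior of $\{v:\I n.\ v\in\Cov_V(\mu n)\}$.
\item If $\mu$ is an $\A$- or $\C$-node, then $\Cov_V(\mu)$ is the union of the open sets that are contained in $\Cov_V(\mu n)$ for infinitely many $n$.
\end{itemize}
A set $M$ of nodes {\em covers} $V$ if $V=\bigcup_{\mu\in M}\Cov_V(\mu)$.
A node $\mu$ covers $V$ if $\{\mu\}$ does.
\end{definition}

The last clause asks only for infinitely many $n$ in order to make (4) below true.

\begin{lemma}\label{lem:cov}
\begin{enumerate}
\item If $f\colon V'\to V$ is continuous and $d(f(v))\cap\Lambda_\mu\subseteq d(v)$ for all $v$, then $f^{-1}[\Cov_V(\mu)]\subseteq\Cov_{V'}(\mu)$.
\item If $B\subseteq V$ is nonempty and open, then $\Cov_B(\mu)=B\cap\Cov_V(\mu)$.
\item If $v\in\Cov_V(\mu)$, then $d(v)$ meets $\Lambda_\mu$; if moreover $\mu$ is not a leaf, then $v\in\Cov_V(\mu n)$ for some $n$.
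\item If $(v,v')\in\Cov_{V\times V'}(\mu)$, then $v\in\Cov_V(\mu)$ or $v'\in\Cov_{V'}(\mu)$. Hence a node that covers a finite product covers one of the factors.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1)--(3) are direct inductions.
For (4), we use the following remark: if every $(b,b')\in B\times B'$ satisfies $b\in G$ or $b'\in G'$, then $B\subseteq G$ or $B'\subseteq G'$.
The cases of leaves and $\E$-nodes are immediate.
In the other cases, take an open rectangle $B\times B'$ around $(v,v')$ as in the definition.
For an $\I$-node, the induction hypothesis shows that each $(b,b')\in B\times B'$ has a coordinate lying in $\Cov(\mu n)$ for infinitely many $n$, and the remark applies.
For an $\A$- or $\C$-node, the induction hypothesis and the remark give $B\subseteq\Cov_V(\mu n)$ or $B'\subseteq\Cov_{V'}(\mu n)$ for infinitely many $n$.
One of these alternatives occurs infinitely often.
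\end{proof}

\begin{definition}
A {\em system} on a labelled space $V$ is a triple $(O,r,V)$, where $O\subseteq W(P)$ is nonempty and open, $r\colon O\to V$ is continuous, and $d(r(w))\subseteq w$ for all $w\in O$.
A node is {\em avoidable} (in $O$) if some $w\in O$ omits it.
\end{definition}

Suppose that $V$ has rows $V_j$.
Let $O_j$ be the set of $w\in O$ such that $r(w)$ has a $j$th coordinate $r_j(w)$.
If $O_j\neq\emptyset$, then $(O_j,r_j,V_j)$ is a system.

\begin{obs}\label{obs:fresh}
Let $(O,r,B)$ be a system, where $B$ is a $Q$-space or a box of one.
Then there are finitely many systems on $Q$-spaces, all with domain $O$, such that every node covering $B$ covers one of these spaces.
\end{obs}

\begin{proof}
Combine Observation \ref{obs:box} with Lemma \ref{lem:cov} (1) and (4).
\end{proof}

\begin{lemma}\label{lem:onerow}
Let $(O,r,V)$ be a system on a $YQ$-space with $Y\neq\E$.
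Let $B$ be a box, specified by $(B_j)_{j\in K}$, and suppose $B\subseteq\Cov_V(\mu)$ for an avoidable node $\mu$.
If $Y\in\{\A,\I\}$, then $B_j\subseteq\Cov_{V_j}(\mu)$ for some $j\in K$.
If $Y=\C$, the same holds after $K$ is extended by finitely many rows with $B_j=V_j$.
\end{lemma}

\begin{proof}
Let $w\in O$ omit $\mu$, so that $d(r(w))\cap\Lambda_\mu=\emptyset$.
If $Y=\C$, extend $K$ until it reaches the threshold of $r(w)$.
Define $f\colon\prod_{j\in K}B_j\to B$ by appending the coordinates of $r(w)$ beyond $\max K$.
By Lemma \ref{lem:cov} (1), $\mu$ covers $\prod_{j\in K}B_j$.
Now use (4) and (2).
\end{proof}

\begin{cor}\label{cor:rows}
Let $(O,r,V)$ be a system on a $YQ$-space, and let $M$ cover $V$.
Suppose that $M$ consists of avoidable nodes, or of $\C$-nodes all of whose children are avoidable.
If $Y=\A$, then $M$ covers some row.
If $Y=\I$, then $M$ covers almost all rows.
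\end{cor}

\begin{proof}
Otherwise there is $v\in V$ such that no coordinate $v_j$ lies in any $\Cov_{V_j}(\mu)$ with $\mu\in M$.
Take $\mu\in M$ with $v\in\Cov_V(\mu)$.
If $\mu$ is avoidable, apply Lemma \ref{lem:onerow} to a box around $v$ to get a contradiction.
In the other case, some box around $v$ lies in $\Cov_V(\mu n)$ for infinitely many $n$.
By Lemma \ref{lem:onerow} and the finiteness of $K$, one $B_j$ lies in $\Cov_{V_j}(\mu n)$ for infinitely many $n$.
Thus $v_j\in\Cov_{V_j}(\mu)$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
Let $(O,r,V)$ be a system on a $Q$-space covered by a set $M$ of $\A$- or $\C$-nodes.
Then there is a system $([\sigma],r',V')$ on a $Q$-space such that infinitely many children of some node in $M$ lie outside $\sigma$ and individually cover $V'$.
\end{lemma}

\begin{proof}
Take $w\in O$ and $\mu\in M$ with $r(w)\in\Cov_V(\mu)$.
Infinitely many children of $\mu$ cover some box $B\ni r(w)$.
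Choose $[\sigma]\subseteq O$ with $r[[\sigma]]\subseteq B$, and apply Observation \ref{obs:fresh} and the pigeonhole principle.
\end{proof}

\begin{lemma}\label{lem:escape}
Let $([\sigma],r,V)$ be a system on an $\I Q$-space.
For almost all $j$, let $N_j$ be a set of nodes outside $\sigma$.
Suppose that all these nodes have the same length, and that each belongs to only finitely many $N_j$.
\begin{enumerate}
\item If they are $\E$- or $\C$-nodes, then for infinitely many $j$ with $O_j\neq\emptyset$, all children of nodes in $N_j$ are avoidable in $O_j$.
\item If they are children of $\I$-nodes, then for infinitely many $j$ with $O_j\neq\emptyset$, at most one node in $N_j$ is not avoidable in $O_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $w\in[\sigma]$ belongs to infinitely many $O_j$.
In each case we assume that the assertion fails, and find a $w$ contradicting this.

(1) For each large $j$ with $O_j\neq\emptyset$, choose a child $a_j$ of a node in $N_j$ that belongs to every tree in $O_j$.
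Each node is the parent of only finitely many $a_j$, and these parents lie outside $\sigma$.
By choosing sufficiently large children or thresholds at them, we obtain $w\in[\sigma]$ omitting every $a_j$.

(2) For each large $j$ with $O_j\neq\emptyset$, choose distinct $a_j,b_j\in N_j$ that belong to every tree in $O_j$.
Each node occurs in only finitely many pairs $\{a_j,b_j\}$, and the nodes of $\sigma$ occur in none.
First build $w\in[\sigma]$ up to the level of the parents.
Then add children beyond $\sigma$ one at a time, visiting each parent infinitely often and never completing a pair.
Only finitely many nodes are forbidden at each step, so this is possible.
Any completion of this tree in $[\sigma]$ lies in only finitely many $O_j$.
\end{proof}

\subsection{Removing one quantifier}

\begin{definition}\label{def:represent}
A system {\em represents} a state $u$ if its space is covered by a set $M$ for which one of the following holds.
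\begin{itemize}
\item[(E)] $u=[\E S]$, and $M$ consists of avoidable nodes of type $S$ that are children of $\E$- or $\I$-nodes.
\item[(C)] $u=\C S$, and $M$ consists of nodes of type $\C S$ all of whose children are avoidable.
\item[(I)] $u=\I S$, and $M$ consists of nodes of type $\I S$.
\item[(A)] $u=[\A S]$, and $M$ consists of nodes of type $\A S$ or of nodes of type $\C S$.
\end{itemize}
An unstarred state is {\em represented over $Q$} if a system on a $Q$-space represents it.
For $u$ as in (E) or (I), the state $u^*$ is {\em represented over $Q$} if, for a fixed $S$ and every $k$, some system on a $Q$-space has $k$ pairwise disjoint such sets $M$.
\end{definition}

We will use the following remark.
\begin{itemize}
\item[$(\dagger)$] If $([\sigma],r,V)$ is a system and a non-leaf node $\nu\notin\sigma$ covers $V$, then the system represents the type of $\nu$.
\end{itemize}
Indeed, if $\nu$ is an $\E$-node, take for $M$ its set of children; otherwise take $M=\{\nu\}$.
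Let us call the states $\ep$ and $\A$ {\em terminal}.

\begin{prop}\label{prop:step}
Let $u$ be a nonterminal state.
If $u$ is represented over $YQ$, then $\delta_0(u,Y)$ is terminal or is represented over $Q$.
Moreover, $u$ is not represented over $\ep$.
\end{prop}

\begin{proof}
Let $(O,r,V)$ and $M$ be as in Definition \ref{def:represent}.
By Lemma \ref{lem:cov} (3), the children of a covering set again form a covering set.
Passing to children, we may thus assume that $S$ does not begin with $\E$ in (E), and does not begin with $\A$ in (A).
Note also that if $Y=\E$, every covering set covers every row.

\medskip\noindent
{\em Case} (E).
Suppose $Y\in\{\E,\I\}$.
By Corollary \ref{cor:rows}, $M$ covers some $V_j$ with $O_j\neq\emptyset$.
If $S=\ep$, the next state is terminal.
If $S$ begins with $\I$, the $j$th row represents $S$ by (I).
If $S=\A S'$ or $S=\C S'$, it represents $[\A S']$ by (A).
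In each case this is $\delta_0(u,Y)$.
One $j$ works for any finite number of sets $M$, which settles the starred state too.

For $Y\in\{\A,\C\}$, the next state does not depend on the star, so we use just one set $M$.
If $Y=\A$, then $M$ covers some row by Corollary \ref{cor:rows}, and $O_j=O$, so $[\E S]$ is represented over $Q$.

Let $Y=\C$.
Choose $[\sigma]\subseteq O$ on which the threshold of $r(w)$ is constant.
Every node in $M\setminus\sigma$ is avoidable in $[\sigma]$.
For each of the finitely many nodes in $M\cap\sigma$, choose a further nonempty open subset of $O$ on which this node is omitted and the threshold is constant.
Let $O'$ be the union of these sets and $[\sigma]$, and let $t$ be the largest of the thresholds.
Deleting the coordinates of $r(w)$ below $t$ gives a system with domain $O'$ on the $\A Q$-space $\prod_{j\geq t}V_j$.
It still satisfies (E), so we are in the case $Y=\A$.

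\medskip\noindent
{\em Case} (C).
If $Y=\A$, Corollary \ref{cor:rows} shows that $\C S$ is represented over $Q$.
If $Y\in\{\E,\I\}$, then $M$ covers some $V_j$ with $O_j\neq\emptyset$, and this row represents $[\A S]$.

Let $Y=\C$ and $S\neq\ep$.
Take $w\in O$, $\mu\in M$, and a box $B\ni r(w)$ covered by infinitely many children of $\mu$.
Choose $[\sigma]\subseteq O$ with $r[[\sigma]]\subseteq B$, and choose one of these children $\nu\notin\sigma$.
Since $\nu$ is avoidable in $O$, Lemma \ref{lem:onerow} shows that $\nu$ covers some $B_j$.
Observation \ref{obs:fresh}, applied to $([\sigma],r_j,B_j)$, and $(\dagger)$ show that $S$ is represented over $Q$.

\medskip\noindent
{\em Case} (I).
If $Y=\E$, pass to any row with $O_j\neq\emptyset$; this works with or without the star.
Otherwise, shrink $O$ to some $[\sigma]$.
List the children of nodes in $M$ that lie outside $\sigma$ as $\nu_0,\nu_1,\dots$.
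They are avoidable, and $\{\nu_n:n\geq h\}$ covers $V$ for every $h$.
In particular, the system represents $[\E S]$.
This reduces the cases $Y\in\{\A,\C\}$ to Case (E).

Let $Y=\I$.
By Corollary \ref{cor:rows}, there is a function $h(j)\to\infty$ such that $N_j=\{\nu_n:n\geq h(j)\}$ covers $V_j$ for almost all $j$.
If $S$ is empty there is nothing to prove for the unstarred state.
If $S$ begins with $\A$ or $\I$, any large row with $O_j\neq\emptyset$ represents $S$.
If $S$ begins with $\E$ or $\C$, choose a large $j$ by Lemma \ref{lem:escape} (1).
Then this row represents $S$, through the children of $N_j$ or through $N_j$, respectively.

For the starred state, start with $k+1$ disjoint sets $M$, and apply Lemma \ref{lem:escape} (2) to the union of the corresponding sets $N_j$.
In the resulting row, at least $k$ of these sets consist of avoidable nodes.
Thus $[\E S]^*$ is represented over $Q$.

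\medskip\noindent
{\em Case} (A).
Here $S\neq\ep$, since $u$ is nonterminal.
If $Y=\E$, pass to a row.
If $Y=\C$, shrink $O$ to make the threshold constant, which reduces us to $Y=\A$.
In the remaining cases, Lemma \ref{lem:local} allows us to assume that $O=[\sigma]$, and that distinct nodes $\nu_0,\nu_1,\dots\notin\sigma$ of type $S$ individually cover $V$.

If $Y=\A$, the system represents $S$ by $(\dagger)$.
As $\delta_0(S,\A)=\delta_0([\A S],\A)$, the earlier cases apply.
If $Y=\I$ and $S$ begins with $\I$, then $S^*$ is represented over $YQ$.
As $\delta_0(S^*,\I)=\delta_0([\A S],\I)$, Case (I) applies.

Finally, let $Y=\I$, and let $S$ begin with $\E$ or $\C$.
The children of each $\nu_n$ are avoidable.
By Corollary \ref{cor:rows}, applied to these children or to $\{\nu_n\}$, each $\nu_n$ covers almost all rows.
Given $k$, we can therefore choose $h(j)\to\infty$ so that each member of $N_j=\{\nu_{h(j)},\dots,\nu_{h(j)+k-1}\}$ covers $V_j$ for almost all $j$.
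Lemma \ref{lem:escape} (1) gives a row in which all children of these $k$ nodes are avoidable.
Hence $S^*$ is represented over $Q$.

\medskip
It remains to consider a one-point space.
Its label is contained in every $w\in O$, so no avoidable node covers it, by Lemma \ref{lem:cov} (3).
This excludes (E) and (C).
Case (I) yields (E) as above, and Case (A) yields one of the other three cases by Lemma \ref{lem:local} and $(\dagger)$.
\end{proof}

\begin{cor}\label{cor:abstract}
Suppose that $(W(P),r,V)$ is a system on a $Q$-space and that the root covers $V$.
Then the $\delta_0$-run of $P$ on $Q$ visits a terminal state.
\end{cor}

\begin{proof}
If $P\neq\ep$, apply $(\dagger)$ with the empty stem, and then iterate Proposition \ref{prop:step}.
\end{proof}

\subsection{From reductions to systems}

\begin{prop}\label{prop:transfer}
Let $P=P'L$ be reduced, let $Q=Q'R$, and suppose $P\lem Q$.
Assume one of the following.
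\begin{enumerate}
\item $L$ begins with $\A$ or $\I$, and is not reducible to any finite conjunction of copies of $R$.
\item $L\in\{\C,\C\E\}$, $P'$ ends with $\C$, and $\cl(\A L)\not\subseteq\cl(R)$.
\end{enumerate}
Then $Q'\neq\ep$.
Let $Q^\circ$ be $Q'$ without its last letter, except that $Q^\circ=Q'$ in {\rm(2)} when $Q'$ ends with $\C$.
Then the $\delta_0$-run of $P'$ on $Q^\circ$ visits a terminal state.
\end{prop}

\begin{proof}
We have $L\lem P$ in (1) and $\A L\lem P$ in (2), so $Q'\neq\ep$.
Let $\eta,r_-,r_+$ be a reduction.
We construct a system for $P'$ on a $Q^\circ$-space, and apply Corollary \ref{cor:abstract}.

\medskip\noindent
{\em The system.}
For a leaf $\ell$ of $P'$ and an instance $z$ of $L$, let $x[\ell,z]$ be the instance of $P$ that is $z$ at $\ell$ and zero elsewhere.
Let $Z_s$ be the set of computable $z$ whose first $s$ rows are zero.
For $z\in Z_s$, the instance $x[\ell,z]$ approaches the zero instance $\mathbf 0$ as $s\to\infty$.
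By shifting rows, $L$ restricted to $Z_s$ is equivalent to $L$.

For $w\in W(P')$, let $\hat w$ be obtained by attaching the leftmost $L$-tree at every leaf.
Put $r(w)=r_-(\hat w,\mathbf 0)$ and $T=\bigcup_wr(w)$.
Every $Q$-tree contained in $T$ is a witness for $\eta(\mathbf 0)$.
By continuity, each node in $T$ belongs to $r(w)$ for some computable $w$.

Call $\nu\in T$ {\em $\ell$-free} if, for some $s$, there is a computable map sending each $z\in Z_s$ to a witness for the subformula of $\comp{Q}(\eta(x[\ell,z]))$ at $\nu$.
For $|\nu|\leq|Q^\circ|$, let $d(\nu)$ be the set of $\ell$ for which $\nu$ is not $\ell$-free.
Let $V$ be the set of $Q^\circ$-trees contained in $T$, with $d(v)=\bigcup_{\nu\in v}d(\nu)$.
After renumbering children and passing labels on to the leaves, $V$ is a $Q^\circ$-space.

Suppose $\nu\in r(w)$ and $\ell\notin w$.
By continuity we may take $w$ computable.
The tree $\hat w$ is a witness for every $x[\ell,z]$, and $r_-(\hat w,x[\ell,z])$ contains $\nu$ for $z\in Z_s$ when $s$ is large.
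Thus $\nu$ is $\ell$-free.
Consequently, truncating $r$ gives a system on $V$ with domain $W(P')$.

Attach to each node of $T$ of length $|Q^\circ|$ a fixed subtree of $T$ of the appropriate type.
This extends each $v\in V$ continuously to a $Q$-tree $\tilde v\subseteq T$.
Put $g(v)=r_+(\tilde v,\mathbf 0)$.
We will show that
\begin{equation}\label{eq:cov}
\mu\in g(v)\ \Longrightarrow\ v\in\Cov_V(\mu)
\end{equation}
for all nodes $\mu$ of $P'$ in case (1), and for all non-leaf nodes in case (2).
Taking $\mu$ to be the root then completes the proof.
Since $g$ is continuous, (\ref{eq:cov}) passes from one level to the level of its parents, by the definition of $\Cov$.
So it suffices to treat the leaves in case (1), and their parents in case (2).

\medskip\noindent
{\em Extending a stem.}
Let $\sigma$ be a nonempty stem of $\tilde v$.
To extend $\sigma$ to a witness, one needs precisely witnesses for the following {\em components}.
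For a leaf of $\sigma$, the component is its atomic formula.
For an $\A$- or $\C$-node of $\sigma$, it says that all children after those in $\sigma$ are true.
For an $\I$-node of $\sigma$, it says that infinitely many of those children are true.
Call a component {\em low} if its node has length at least $|Q'|$.
A low component is atomic, or is given by a pattern that begins with $\A$ or $\I$; in either case it is reducible to $R$.

Suppose $\ell\notin d(v)$, and let $z\in Z_s$ with $s$ large.
For an $\A$- or $\I$-node, freeness provides a witness for each component that is not low.
For such a $\C$-node, freeness provides a witness with some threshold, which by continuity is independent of $z\in Z_s$ when $s$ is large.
Thus only finitely many of its children remain to be witnessed, and they belong to $\tilde v$.
They are $\ell$-free too, unless they have length $|Q'|$ and we are in case (1).
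In that situation, add their subformulas, which have type $R$, to the list of low components.
We have shown:
\begin{itemize}
\item[$(\ddagger)$] From witnesses for the low components of $\eta(x[\ell,z])$ one can compute a witness for $\eta(x[\ell,z])$ in $[\sigma]$.
\end{itemize}

Each low component also has a {\em source}: a computable $w$ such that $r(w)$ contains its node.
For the component of a $\C$-node, we require $r(w)$ to contain the last child listed in $\sigma$.
If a pair consisting of a witness and an instance is close enough to $(\hat w,\mathbf 0)$, then $r_-$ yields a witness for that component.

\medskip\noindent
{\em Case} (1).
Let $\ell\in g(v)$ be a leaf of $P'$, and suppose $\ell\notin d(v)$.
Choose $\sigma$ and $s$ so large that $r_+(\cdot,x[\ell,z])$ outputs $\ell$ on every witness in $[\sigma]$, for all $z\in Z_s$.
By $(\ddagger)$, witnesses for the low components then compute a witness for $L(z)$.

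Conversely, suppose that a witness for $L(z)$ is given.
As $L$ begins with $\A$ or $\I$, we may change it to agree with the leftmost tree on the first $s$ rows.
For each source $w$, insert this witness into $\hat w$ at $\ell$ if $\ell\in w$, and keep $\hat w$ otherwise.
The result is a witness for $x[\ell,z]$, close to $\hat w$ when $s$ is large.
Thus we compute witnesses for all low components.
This reduces $L$ to a finite conjunction of copies of $R$, contrary to assumption.

\medskip\noindent
{\em Case} (2).
Let $\mu\in g(v)$ have length $|P'|-1$.
Choose $\sigma$ so that the computation of $r_+$ giving $\mu$ and its threshold $t$ reads only information determined by $\sigma$.
The low components now depend only on $\sigma$.
For each source $w$, fix a stem of $\hat w$ that determines the relevant computation of $r_-$.
Let $\ell=\mu m$, where $m\geq t$ and $\ell$ belongs to none of these finitely many stems.
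For $z\in Z_s$ with $s$ large, if $L(z)$ is true, then any witness for it can be inserted at $\ell$ into the sources that contain $\ell$.
Hence all low components are true.

Suppose $\ell\notin d(v')$ for some $v'$ with $\tilde v'\in[\sigma]$.
By $(\ddagger)$ for $v'$, the converse holds as well, for $s$ large.
So on $Z_s$ the formula $L(z)$ is equivalent to the conjunction of the low components.
As $\cl(\A L)\not\subseteq\cl(R)$, this conjunction is $\Pi_2$ if $L=\C$, and $\Pi_3$ if $L=\C\E$.
This contradicts the $\Sigma_2$- or $\Sigma_3$-completeness of $L$.
Therefore, for almost all $m$, the neighbourhood $\{v':\tilde v'\in[\sigma]\}$ of $v$ lies in $\Cov_V(\mu m)$.
Thus $v\in\Cov_V(\mu)$.
\end{proof}

\subsection{$\I\C\E$: Delaying the cells}
One separation cannot be read off from a neighbourhood of the zero instance.
For it, we build an instance by watching the reduction.

\begin{theorem}\label{thm:ICE}
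Let $R=\E\dots\E\,\I S$, with any number of initial letters $\E$, where $\cl(S)\subseteq\Pi_3$.
Then $\I\C\E$ is not reducible to any finite conjunction of copies of $R$.
\end{theorem}

\begin{proof}
Suppose that there is a reduction to $k$ copies.
The initial existential choices made by $r_-$ are constant near the leftmost witness and the zero instance.
Restricting to $Z_s$ and shifting as above, we may therefore delete the initial letters $\E$.
Also $S\lem\A\E\A$ by Lemma \ref{lem:elem}.
So let $\eta,r_-,r_+$ reduce $\I\C\E$ to $k$ copies of $\I\A\E\A$.

A witness for $\I\C\E$ is an infinite increasing sequence of rows with a threshold for each.
We regard it as a partial function from rows to thresholds, and call a finite function of this kind a {\em list}.
The rows of the $i$th target conjunct are called {\em $i$-items}.
An {\em $i$-row} is a row $n\equiv i\pmod k$ of the source, and an {\em $i$-list} is a list consisting of $i$-rows.

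We construct a computable $x$ in stages, and write $x\upto s$ for its restriction to triples of numbers below $s$.
At some stages we {\em release} cells.
When extending $x\upto s$ at the end of stage $s$, we use the value $0$ at released cells and $1$ at other cells.
A cell that is never released is {\em permanent}; these are exactly the cells that do not appear.

An $i$-list $\rho$ {\em yields} an $i$-item $j$ {\em by stage $s$} if $\rho$ has code at most $s$, and $r_-$ selects $j$ within $s$ steps, reading only $\rho$ and $x\upto s$.
For an item $j$ yielded by stage $s$ and a row $n$, let $b_s(j,n)$ be the maximum of $\rho(n)$ over the $i$-lists yielding it by that stage.
Here $\rho(n)=\infty$ if $\rho$ omits $n$.

\medskip\noindent
{\em Construction.}
At stage $s$, do the following for each $i<k$.
\begin{enumerate}
\item {\em Enrol} an $i$-item $j$ in an $i$-row $n<s$, if this has not been done before, provided that
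\begin{itemize}
\item $b_s(j,n')=\infty$ for every $i$-row $n'>n$; and
\item some $i$-list $\rho$ yields $j$ by stage $s$, and all cells $(n',p)$ with $n'<n$ and $\rho(n')\leq p\leq j$ have been released.
\end{itemize}
For each new enrolment, release all cells $(n',p)$ in $i$-rows with $n\leq n'<s$ and $p<s$.
\item In each $i$-row $n<s$, every enrolled item $j$ with $b_s(j,n)<\infty$ {\em holds} the least unreleased cell $(n,p)$ with $p\geq b_s(j,n)$.
Release all cells $(n,p)$ with $p<s$ that are not held.
\end{enumerate}
Each stage is a finite computation.
A row with finitely many enrolments has finitely many permanent cells, because each item holds at most one cell in that row at a time.

Call an $i$-item {\em sound} if $r_-(w,x)$ selects it for some witness $w$ for $x$ consisting of $i$-rows.
Call a set $H$ of sound $i$-items {\em safe above $N$} if, for every row $n\geq N$, every finite $G\subseteq H$ and every $s_0$, there are $p,s\geq s_0$ such that
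\begin{equation}\label{eq:safe}
(n,p)\text{ is not released before stage }s,\quad\text{and}\quad b_s(j,n)>p\text{ for all }j\in G.
\end{equation}
For items yielded by a list omitting $n$, the last inequality is automatic when $s$ is large.
If all items in $G$ are of this kind, any large $p=s$ satisfies (\ref{eq:safe}).
This covers, in particular, all rows that are not $i$-rows.

\begin{claim}
For each $i<k$, there is an infinite set $H_i$ of sound $i$-items that is safe above some $N$.
\end{claim}

\begin{proof}
First suppose that some $i$-row has infinitely many enrolments, and let $n$ be the least such row.
All cells in $i$-rows $n'\geq n$ are released, and the earlier $i$-rows have finitely many permanent cells.
Thus, for almost all $j$ enrolled in $n$, the list $\rho$ in step (1) consists of correct thresholds and extends to a witness for $x$.
These items are sound.
By the first condition for enrolment, they form a set that is safe above $n+1$.

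Now suppose that every $i$-row has finitely many enrolments, so that every $i$-row has a threshold.
Let $H(N)$ consist of the sound $i$-items $j$ such that, for each $i$-row $n\geq N$, either $j$ is enrolled in $n$ or a list omitting $n$ yields $j$.

We check that $H(N)$ is safe above $N$.
Let $G$ be a finite set of sound items enrolled in $n$.
By soundness, for $j\in G$ the value $b_s(j,n)$ eventually exceeds the positions of all permanent cells in row $n$.
Go to a stage after this has happened, after $s_0$, and after all enrolments in $i$-rows up to $n$.
Let $(n,p)$ be the least cell in row $n$ that is neither permanent nor released yet.
By going to a later stage if necessary, we may assume that $p\geq s_0$ and that $p$ exceeds all permanent positions in row $n$.
This cell is released in step (2) of some stage $s$.
Any $j\in G$ with $b_s(j,n)\leq p$ would hold it at that stage.
Hence (\ref{eq:safe}) follows.

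It remains to show that some $H(N)$ is infinite.
Suppose that all are finite.
For a sound $j$, let $\lambda(j)$ be the least $i$-row such that each later $i$-row is omitted by some list yielding $j$.
Then $j$ is eventually enrolled in every $i$-row $n\geq\lambda(j)$.
By minimality, either $\lambda(j)=i$ or every list yielding $j$ contains the row $\lambda(j)$.
Choose $i$-rows $i=n_0<n_1<\cdots$ such that
\[n_{t+1}>\lambda(j)\quad\text{for all }j\in H(n_t+1).\]
Let $w$ be a witness for $x$ with exactly these rows, and let $j$ be an $i$-item selected by $r_-(w,x)$.
Then $\lambda(j)=n_t$ for some $t$.
If $t>0$, then $j\in H(n_{t-1}+1)$, because $w$ omits the rows strictly between $n_{t-1}$ and $n_t$.
This contradicts the choice of $n_t$.
So all the infinitely many selected $i$-items are enrolled in $n_0$, which is again a contradiction.
\end{proof}

In particular, $x$ is a true instance.
Fix one $N$ that works for all $H_i$.
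Form a witness $v$ for $\eta(x)$ that selects $H_i$ in the $i$th conjunct.
For each selected item, use the inner witness provided by some $r_-(w,x)$.

Each value of such an inner witness asserts a $\Pi_1$ condition.
This condition remains true for every computable $x'$ that agrees with $x$ on the part read in computing the value.
Otherwise its failure would be determined by a finite part of $x'$.
Extending a long enough finite part of $x'$ by zeros gives an instance for which $w$ is still a witness and $r_-$ still returns that value, a contradiction.

Now $r_+(v,x)$ returns some row $n\geq N$ with a threshold $t$, after reading a stem $\sigma$ of $v$ and some $x\upto s_0$.
Increase $s_0$ so that $s_0\geq t$, all items in $\sigma$ have been yielded, and the inner values in $\sigma$ remain correct for all computable extensions of $x\upto s_0$.
Apply safety to the $H_i$ for which $n$ is an $i$-row.
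The other items have $b_s(j,n)=\infty$, so we get $p,s\geq s_0$ satisfying (\ref{eq:safe}) for all items in $\sigma$.

Let $x'$ be a computable extension of $x\upto s$ in which every cell except $(n,p)$ appears.
Each item in $\sigma$ is yielded by stage $s$ by a list that extends to a witness for $x'$.
Hence all these items are true in $\eta(x')$, and $\sigma$ extends to a witness for $\eta(x')$.
On this witness $r_+$ again returns the threshold $t$ for row $n$.
But $p\geq t$ and $(n,p)$ does not appear, a contradiction.
\end{proof}

\subsection{Completeness of the procedure}

\begin{proof}[Proof of Theorem \ref{thm:decide}]
By Proposition \ref{prop:upper}, it remains to show that $P\lem Q$ implies acceptance.
For basic $P$ this is Lemma \ref{lem:basic}.
Any other proper pattern falls under one of the following cases.

\medskip\noindent
{\em Case 1: $P=P'L$ with $L\in\{\A,\A\E,\A\C,\A\C\E\}$.}
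Write $Q=Q'R$, where $R$ is the longest suffix with $\cl(L)\not\subseteq\cl(R)$.
Since $\cl(R)$ is closed under conjunction, Proposition \ref{prop:transfer} (1) applies.
Up to its first terminal state, each state $u$ in the $\delta_0$-run of $P'$ corresponds to the state $[uL]$ in the $\delta$-run of $P$, with the star, if any, retained.
Hence the run of $P$ reaches $L$ while the unread suffix is longer than $R$.
Lemma \ref{lem:basic} gives acceptance.

\medskip\noindent
{\em Case 2: $P=P'L$ with $L\in\{\C,\C\E\}$, where $P'$ ends with $\C$.}
Write $Q=Q'R$, where $R$ is the longest suffix with $\cl(\A L)\not\subseteq\cl(R)$, and apply Proposition \ref{prop:transfer} (2).
As in Case 1, the run of $P$ reaches $L$ or $\A L$ when the run of $P'$ first becomes terminal.
If the unread suffix is then longer than $R$, Lemma \ref{lem:basic} gives acceptance.

Otherwise the letter just read is the final $\C$ of $Q'$.
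The preceding state of the run of $P'$ must be $\C$ or $\C\A$.
Every state of that run is a suffix of $P'$ with an initial segment replaced by letters $\E,\A$.
As $P'$ ends with $\C$, this excludes $\C\A$.
So the run of $P$ has reached $L$.
By Lemma \ref{lem:basic}, $\A L$ is accepted on $\C R$, and $\delta(\A L,\C)=L$.
Hence $L$ is accepted on $R$.

\medskip\noindent
{\em Case 3: $P=P'\I\C\E$.}
Put $P_0=P'\I\A\E$.
Then $P_0\lem P$, so $P_0$ is accepted on $Q$ by Case 1.
If the runs of $P$ and $P_0$ ever meet, we are done.

Let $u$ follow the $\delta_0$-run of $P'$.
While $u$ is nonempty and does not end with $\A$, the two runs are at $u\I\C\E$ and $u\I\A\E$, with the same star as $u$.
If $u$ comes to end with $\A$, they meet, because $[\A\I\C\E]=[\A\I\A\E]$.
If instead $u$ becomes empty, they are at $\I\C\E$ and $\I\A\E$, both starred or both unstarred.
The letter $\E$ then leaves them unchanged, and any other letter makes them meet, except for $\I$ in the unstarred case.

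So we may assume the following.
When the run of $P'$ first becomes terminal, the run of $P$ is at the unstarred state $\I\C\E$, and the unread suffix is $R=\E\dots\E\,\I S$.
Since $P_0$ is accepted, $\Pi_2\subseteq\cl(S)$.
If $\cl(S)\subseteq\Pi_3$, then Theorem \ref{thm:ICE} and Proposition \ref{prop:transfer} (1), with $L=\I\C\E$, show that the run of $P'$ became terminal earlier.
This is impossible, so $\Sigma_3\subseteq\cl(S)$.
Thus $\C\E$ is accepted on $S$, and $P$ is accepted on $Q$.
\end{proof}

We will use the theorem in the following form, which applies to all states.
Put $\mathcal B=\{\E,\E^*,\C,\C\E\}$.
Each member of $\mathcal B$ is $\eqm$-equivalent to a basic pattern.

\begin{cor}\label{cor:step}
For every state $u$, if $u\lem YQ$, then $\delta_0(u,Y)\lem Q$ or $\delta_0(u,Y)\in\mathcal B$.
\end{cor}

\begin{proof}
First, Theorem \ref{thm:decide} extends to proper starred states other than $\E^*$.
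Indeed, if $(\E S)^*\lem Q$ with $S\neq\ep$, then $\A\E S\lem\I Q$, and $\delta(\A\E S,\I)=(\E S)^*$.
If $(\I S)^*\lem Q$, then $(\E\I S)^*\lem\E Q$, and $\delta((\E\I S)^*,\E)=(\I S)^*$.
The corollary follows for these states and for proper unstarred states, since $\delta_0$ takes a value in $\mathcal B$ wherever it differs from $\delta$.
For $\E^*$ it is trivial.

Suppose that $u$ is not proper.
Let $u'$ be the equivalent proper state obtained by changing the ending as in Observation \ref{obs:normal}.
If the ending is not the whole pattern, or if $Y=\E$, then $\delta_0(u,Y)\eqm\delta_0(u',Y)=\delta(u',Y)$, and we are done.
In the remaining cases the table shows that $\delta_0(u,Y)$ belongs to $\mathcal B\cup\{\ep\}$ or equals $\delta(u',Y)$.
\end{proof}

\section{Equivalence and di-reducibility}

\subsection{Equivalence}

\begin{obs}\label{obs:EC}
If $U\neq\E$ is a reduced pattern beginning with $\E$, and $U\lem YQ$ with $Y\in\{\A,\C\}$, then $U\lem Q$.
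In particular, $U\not\lem\C Q$ if $\cl(U)=\cl(\C Q)$.
\end{obs}

\begin{proof}
We have $\delta_0(U,Y)=U\notin\mathcal B$, so Corollary \ref{cor:step} applies.
For the second assertion, note that $\cl(Q)\subsetneq\cl(\C Q)$.
\end{proof}

\begin{theorem}\label{thm:unique}
Normal patterns that are $\eqm$-equivalent are equal.
\end{theorem}

\begin{proof}
We first show that, if $\I R$ is normal, then $(\E R)^*\not\lem R$.
Take a shortest counterexample.
From $\E R\lem R$ we see that $R$ has a $\Sigma$ class, and $R$ does not begin with $\C$ by Observation \ref{obs:EC}.
By normality, $R=\E\I R'$.
So $(\E\I R')^*\lem\E\I R'$.
Two applications of Corollary \ref{cor:step} give $(\E R')^*\lem R'$; here $[\E R']^*\notin\mathcal B$ because $R'\neq\ep,\E$.
This is a shorter counterexample.

Now let $P\eqm Q$ be normal, and argue by induction on length.
They have the same class, and we may assume that they are nonempty.
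If $P=YS$ and $Q=YR$, then $\delta(P,Y)=S$ and $\delta(Q,Y)=R$.
Theorem \ref{thm:decide} gives $S\eqm R$, so $S=R$.
By Observation \ref{obs:EC}, it is impossible that one begins with $\E$ and the other with $\C$.

It remains to exclude $P=\A S$ and $Q=\I R$.
From $Q\lem P$ we get $[\E R]\lem S$.
As $[\E R]\neq\E$, Observation \ref{obs:EC} and a comparison of classes show that $S\notin\{\E,\C,\C\E\}$.
Hence $P\lem Q$ gives $S^*\lem R$.
Therefore $(\E R)^*\lem S^*\lem R$, which we have just ruled out.
\end{proof}

Let us count the normal patterns.
Let $c_n$ count those of class $\Sigma_n$ beginning with $\C$, and $i_n$ those of class $\Pi_n$ beginning with $\I$.
We count $\ep$ in $s_0$.
A normal $\Sigma_n$-pattern, for $n\geq 2$, is obtained by prefixing $\E$ or $\C$ to a normal $\Pi_{n-1}$-pattern, or $\C$ to a normal $\Sigma_{n-2}$-pattern.
Thus
\[c_n=p_{n-1}+s_{n-2},\qquad s_n=2p_{n-1}+s_{n-2}.\]
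The normal $\Pi_n$-patterns beginning with $\A$ correspond to the normal $\Sigma_{n-1}$-patterns, so $p_n=s_{n-1}+i_n$.
We have $i_1=i_2=0$ and $i_3=2$.
For $n\geq 4$, the initial $\I$ is followed by a normal $\Pi_{n-2}$-pattern, or by a normal $\Sigma_{n-1}$-pattern beginning with $\C$ or $\E\I$.
Therefore
\[i_n=p_{n-2}+c_{n-1}+i_{n-2}=s_{n-1}+i_{n-2}.\]
Substituting $i_n=p_n-s_{n-1}$ gives the recurrence for $p_n$.
Together with Observation \ref{obs:normal}, this proves the assertions about $\eqm$ in Theorem \ref{thm:main} (3) and (4).

\begin{example}
The $13$ degrees of $\Sigma_4$-patterns are represented by $\C\C$, $\C\C\A$, $\C\E\A$, and the ten patterns $\E S$ and $\C S$ with
\[S\in\{\A\C,\ \A\C\A,\ \I\A,\ \I\C\A,\ \A\E\A\}.\]
The $6$ degrees of $\Pi_4$-patterns are ordered as follows, with no relations other than those implied by transitivity:
\begin{gather*}
\A\C\E<_{\sf m}\I\A\E<_{\sf m}\I\C\E<_{\sf m}\I\C\A\E<_{\sf m}\A\E\A\E,\\
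\A\C\E<_{\sf m}\A\C\A\E<_{\sf m}\I\C\A\E.
\end{gather*}
\end{example}

\subsection{Di-reducibility}
Write $P\preceq Q$ if $P\lem Q$ and $P^\dd\lem Q^\dd$, possibly via different maps.
The table for $\delta_0$ is self-dual on unstarred states, apart from two entries.

\begin{lemma}\label{lem:selfdual}
Let $P=XS$ be reduced and $P\preceq YQ$, where $(X,Y)$ is neither $(\A,\I)$ nor $(\E,\C)$.
Then $P_1=\delta_0(P,Y)$ satisfies $P\led YP_1$ and $P_1\preceq Q$.
\end{lemma}

\begin{proof}
By the table, $P_1$ is unstarred and $\delta_0(P^\dd,Y^\dd)=P_1^\dd$.
Lemma \ref{lem:elem} (1) and (2) give $P\led YP_1$.
At most one of $P_1$ and $P_1^\dd$ belongs to $\mathcal B$.
By Corollary \ref{cor:step}, at least one of $P_1\lem Q$ and $P_1^\dd\lem Q^\dd$ holds, so $\cl(P_1)\subseteq\cl(Q)$.
The other then follows from Corollary \ref{cor:step} or from Lemma \ref{lem:basic}.
\end{proof}

For the two remaining entries, we combine two instances.
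One handles the witnesses for $P$.
The other is always false, but the witnesses for its falsity yield a witness for $P^\dd$ whenever $P$ fails.

\begin{theorem}\label{thm:dm}
$P\led Q$ if and only if $P\preceq Q$.
\end{theorem}

\begin{proof}
We prove the nontrivial direction by induction on $|Q|$.
We may assume that $P$ is reduced and that both patterns are nonempty.
By Lemma \ref{lem:selfdual}, the induction hypothesis and duality, it suffices to consider the case where $P=\A S$ and $Q$ begins with $\I$.
If $S=\ep$, use Lemma \ref{lem:bottom} (1).
So let $S\neq\ep$; then $S$ begins with $\E$ or $\C$.

Write $Q=Q_1Q_2$, where $Q_1$ is the longest prefix consisting of letters $\E,\I$.
By Observation \ref{obs:EC}, $P^\dd=\E S^\dd\lem Q_2^\dd$.
Hence $Q_2=YR$ with $Y\in\{\A,\C\}$.
Since $S^\dd\notin\mathcal B$, Corollary \ref{cor:step} gives $S^\dd\lem R^\dd$, say via $\eta_0$.

\begin{claim}
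$P\lep Q$.
\end{claim}

\begin{proof}
Follow the $\delta_0$-run of $P$ on $Q_1$, and write $\bar u$ for a state $u$ without its star.
By the table and Lemma \ref{lem:elem}, every state of this run satisfies $\bar u\led P$.
Hence $\bar u^\dd\lem Q_2^\dd$, and $\cl(\bar u)\subseteq\cl(Q_2)$.
It follows inductively that each state is reducible to the unread suffix of $Q$: use Corollary \ref{cor:step}, and use Lemma \ref{lem:basic} for states in $\mathcal B$.
Thus the last state $u$ satisfies $\bar u\preceq Q_2$, and the induction hypothesis gives $\bar u\led Q_2$.
As $Q_2$ begins with $\A$ or $\C$, we obtain $u\lep Q_2^*\lep Q_2$.
By Proposition \ref{prop:upper}, $P\lep Q_1u\lep Q$.
\end{proof}

Let $\eta_1$ be the reduction in the claim.
We next construct, from $x=(x_n)$, an instance $D(x)$ of $Q^\dd=Q_1^\dd Y^\dd R^\dd$.
Write $\cl(S)=\Sigma_m$, and $S(z)\leftrightarrow\E e\,\theta(z,e)$ with $\theta\in\Pi_{m-1}$.
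Since $\Pi_m\subseteq\cl(R^\dd)$, Fact \ref{fact:ksw} provides instances of $R^\dd$ that are true exactly when $\theta(z,e)$ holds.

For each $i$, let $D_i$ be an instance of $Y^\dd R^\dd$ with the following rows, each repeated infinitely often:
\begin{itemize}
\item rows of the first kind: $\eta_0(x_n)$, for $n\in\om$;
\item rows of the second kind: instances expressing $\theta(x_i,e)$, for $e\in\om$.
\end{itemize}
As $Y^\dd\in\{\E,\I\}$, and one of $S(x_i)$ and $S^\dd(x_i)$ is true, $D_i$ is true.
The prefix $Q_1^\dd$ consists of letters $\A,\C$ and begins with $\C$.
Fix a computable map $a\mapsto i(a)$ taking every value infinitely often.
Define $D(x)$ by placing $D_{i(a)}$ at every node of length $|Q_1|$ whose first coordinate is $a$.
Every row of $D(x)$ is then true.

A witness for $P^\dd(x)$ computes a witness for $D(x)$, by using rows of the first kind everywhere.
Conversely, suppose that $P(x)$ is false and that a witness for $D(x)$ is given.
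For each $a$ beyond its first threshold, it provides a row of $D_{i(a)}$ together with a witness for that row.
Search for an $a$ for which this row is of the first kind.
Such an $a$ exists, because if $S(x_{i(a)})$ is false, then all rows of the second kind in $D_{i(a)}$ are false.
This computes some $n$ and a witness for $S^\dd(x_n)$, that is, a witness for $P^\dd(x)$.

Finally, exchange zero and nonzero in $D(x)$, to get an instance of $Q$ all of whose rows are false.
Let $\eta(x)$ have these as its odd rows, and the rows of $\eta_1(x)$ as its even rows.
Since $Q$ begins with $\I$, witnesses for $Q(\eta(x))$ correspond to witnesses for $Q(\eta_1(x))$.
So $\eta$ reduces $P$ to $Q$.
A witness for $Q^\dd(\eta(x))$ amounts to a witness for $Q^\dd(\eta_1(x))$ together with one for $D(x)$.
A witness for $P^\dd(x)$ computes both, the first because $\eta_1$ is a $\lep$-reduction.
Conversely, if both are given, then $P(x)$ is false, and the second computes a witness for $P^\dd(x)$.
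Hence $P\led Q$ via $\eta$.
\end{proof}

\begin{cor}
Reduced patterns that are $\eqd$-equivalent are equal.
\end{cor}

\begin{proof}
Equivalent patterns have the same class.
By duality, we may assume that it is $\Sigma_n$ with $n\geq1$.
By Observation \ref{obs:EC}, the two patterns have the same first letter, say $YS$ and $YR$.
Lemma \ref{lem:selfdual} and Theorem \ref{thm:dm} give $S\eqd R$, and we conclude by induction.
\end{proof}

For $n\geq2$, a reduced $\Sigma_n$-pattern is $\E$ or $\C$ followed by a reduced $\Pi_{n-1}$-pattern, or $\C$ followed by a reduced $\Sigma_{n-2}$-pattern.
By duality, $d_n=2d_{n-1}+d_{n-2}$.
This completes the proof of Theorem \ref{thm:main}.

\section{Open Question}

Some natural problems in \cite{K2} are described by quantifiers outside the four considered here.
Convergence leads to the descending universal quantifier $\A^\downarrow$, and perfectness of trees leads to the restricted universal quantifier $\A^\to$.
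Our classification does not cover them.

\begin{question}
Do $\lem$ and $\led$ remain decidable when these quantifiers and their duals are allowed in patterns?
Does Theorem \ref{thm:dm} still hold?
\end{question}

\end{document}
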